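\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Poset{\mathbb{P}}
\newcommand\Qoset{\mathbb{Q}}
\newcommand\calA{\mathcal{A}}
\newcommand\calC{\mathcal{C}}
\newcommand\calF{\mathcal{F}}
\newcommand\calU{\mathcal{U}}
\newcommand\pow{\mathcal{P}}
\newcommand\CH{\mathsf{CH}}
\newcommand\PFA{\mathsf{PFA}}
\newcommand\cl{\operatorname{cl}}
\newcommand\adh{\operatorname{adh}}
\newcommand\forces{\Vdash}
\newcommand\orpr[2]{\langle#1,#2\rangle}
\newcommand\omegaoneseq[1]{\langle{#1}_\alpha:\alpha<\omega_1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Countable separation and converging $\omega_1$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

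\keywords{compact space, first-countable space, converging sequence,
          L-reflection, countable separation, forcing, property K}
\subjclass[2020]{Primary: 54D30. Secondary: 03E35, 54A20, 54A35, 54D20}

\begin{abstract}
Dow and Hart proved that if one forces over a model of~$\CH$ with an
$\omega_1$-finally property~K poset then, in the extension, compact Hausdorff
spaces without non-trivial converging $\omega_1$-sequences are first-countable
and L-reflecting.
We give a simpler proof, in which both conclusions come from one short
proposition about ultrafilters of countable Boolean algebras.
It needs neither the ultra-Fr\'echet property nor an embedding into a cube.
\end{abstract}

\maketitle

\section*{Introduction}

Our subject is the existence of converging sequences of length~$\omega_1$ in
compact spaces; all spaces are Hausdorff.
We say that $\omegaoneseq{x}$ \emph{converges} to~$x$ if each neighbourhood
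of~$x$ contains~$x_\alpha$ for all but countably many~$\alpha$.
As in~\cite{DH}, a space in which no injective $\omega_1$-sequence converges
is called \emph{$\omega_1$-free}.

First-countable spaces are $\omega_1$-free, and Juh\'asz asked whether the
converse holds for compact spaces.
The question is recorded in~\cite{JS}, where Juh\'asz and Szentmikl\'ossy
proved that compact $\omega_1$-free spaces do have countable tightness.
The answer is positive in the Cohen model~\cite{JSS} and under
$\PFA$~\cite{DH2}, and it is consistently negative~\cite{JKS}.

In \cite[Theorem~2.6]{DH} Dow and Hart gave a positive answer in every
extension of a model of~$\CH$ by what they call an $\omega_1$-finally
property~K poset; the Cohen, random and Hechler models are of this kind.
They also showed that in these extensions compact $\omega_1$-free spaces are
L-reflecting, which means, roughly, that their traces on suitable elementary
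substructures of size~$\aleph_1$ are Lindel\"of.
We give a simpler proof of that theorem, which is Theorem~\ref{main} below.
Apart from standard facts about forcing, the only result that we use without
proof is the theorem of Juh\'asz and Szentmikl\'ossy.

\subsection*{Earlier proofs}

The proof in~\cite{DH} constructs a pre-Luzin gap three times.
The first gap shows that the space has an auxiliary property, called
ultra-Fr\'echet; the second uses that property to obtain first-countability;
the third shows that the trace of the space on a substructure, once embedded
in a cube, coded and projected, is closed in an intermediate model.
The second construction was streamlined in the last lemma of~\cite{DH2},
where it still depends on the ultra-Fr\'echet property.

We replace the three constructions by Proposition~\ref{key}.
Two changes make this possible.
First, \cite[Theorem~1.4]{DH} finds a countable $\pi$-net of positive sets at
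\emph{some} adherent point of a countable filter.
There is in fact one at \emph{every} adherent point (Lemma~\ref{net}), and so
there is no need to produce converging $\omega$-sequences beforehand.
Second, instead of building gaps and preserving them we show once, with no
reference to topology, that every new set is countably separated from its
complement (Lemma~\ref{separation}).
The cube is avoided by observing that the intermediate model already contains
a base for the trace.

We keep from~\cite{DH} the intermediate model, the use of $\pi$-nets and of
linked sets, the reduction to separable subspaces, and the final appeal to a
preservation theorem of Junqueira and Koszmider~\cite{JK}.
Ultrafilters of countable algebras are used here as they are in~\cite{DH2}.

\section{Preliminaries}

\subsection{Elementary sequences and L-reflection}

Let $\theta$ be a regular uncountable cardinal.
An \emph{elementary sequence} is a continuous chain $\omegaoneseq{M}$ of
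countable elementary substructures of~$H(\theta)$ in which
$\langle M_\beta:\beta\le\alpha\rangle$ always belongs to~$M_{\alpha+1}$.

\begin{definition}[\cite{DH}]
A space~$X$ is \emph{L-reflecting} if there is a regular~$\theta$ with
$X\in H(\theta)$ such that every countable $M_0\prec H(\theta)$ with $X\in M_0$
is the first term of an elementary sequence $\omegaoneseq{M}$ for which
$X\cap\bigcup_{\alpha<\omega_1}M_\alpha$ is Lindel\"of.
\end{definition}

We recall that a countable member of an elementary substructure
of~$H(\theta)$ is also a subset of it.

\subsection{$\omega_1$-free spaces}

The property of being $\omega_1$-free will be used only through the next two
statements.

\begin{theorem}[\cite{JS}]\label{tight}
Every compact $\omega_1$-free space has countable tightness.\qed
\end{theorem}

\begin{lemma}\label{shrink}
Let $z$ be a point and $\omegaoneseq{T}$ a sequence of subsets of an
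$\omega_1$-free space.
If each neighbourhood of~$z$ contains~$T_\alpha$ for all but countably
many~$\alpha$ then $T_\alpha\subseteq\{z\}$ for some~$\alpha$.
\end{lemma}

\begin{proof}
Otherwise choose $x_\alpha\in T_\alpha\setminus\{z\}$ for all~$\alpha$.
This sequence converges to~$z$, so it takes no value uncountably often, and so
it has an injective converging subsequence of length~$\omega_1$.
\end{proof}

For a filter base~$\calF$ in a space we write
$\adh\calF=\bigcap\{\cl A:A\in\calF\}$, and we call a set
\emph{$\calF$-positive} if it meets all members of~$\calF$.
The following proof is the free-sequence argument for Shapirovski\u{\i}'s
theorem that tightness bounds $\pi$-character in compact spaces
(see \cite[Chapter~3]{Ju}), carried out modulo~$\calF$.

\begin{lemma}\label{net}
Let $\calF$ be a countable filter base in a compact space~$X$ of countable
tightness and let $x\in\adh\calF$.
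Then there is a countable family of $\calF$-positive sets such that every
neighbourhood of~$x$ contains one of them.
\end{lemma}

\begin{proof}
Assume there is no such family.
Recursively choose open neighbourhoods $U_\alpha$ and~$V_\alpha$ of~$x$, for
$\alpha<\omega_1$, such that $\cl V_\alpha\subseteq U_\alpha$ and $U_\alpha$
contains no positive member of the countable algebra of sets generated
by~$\calF$ and the $U_\beta$ and~$V_\beta$ with $\beta<\alpha$.
If $P$ is a positive member of that algebra then $P\setminus U_\alpha$ is
positive too, for otherwise $U_\alpha$ would contain the positive
set~$P\cap A$ for some $A\in\calF$.

Finite intersections of the~$V_\beta$ are positive.
Removing the~$U_\beta$ in increasing order we see that
$\bigcap_{\beta\in s}V_\beta\setminus\bigcup_{\beta\in t}U_\beta$ is non-empty
whenever $s$ and~$t$ are finite and $s$ lies below~$t$.
By compactness there is for each~$\gamma$ a point~$x_\gamma$ in
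$\bigcap_{\beta\le\gamma}\cl V_\beta\setminus\bigcup_{\beta>\gamma}U_\beta$.
Let $w$ be in the closure of every tail of this sequence; then
$w\in\cl V_\beta\subseteq U_\beta$ for all~$\beta$.
By countable tightness $w\in\cl\{x_\gamma:\gamma<\beta\}$ for some~$\beta$, and
then $w\notin U_\beta$, a contradiction.
\end{proof}

\subsection{Two consequences of property K}

A poset has \emph{property~K} if for any conditions~$p_\alpha$, indexed by an
uncountable set, there is an uncountable set~$I$ of indices such that
$\{p_\alpha:\alpha\in I\}$ is \emph{linked}, that is, pairwise compatible.
In this subsection $\Qoset$ is a poset with property~K and `old' means
`in the ground model'.

A set~$C$ \emph{separates} $a$ from~$b$ if $a\subseteq C$ and
$b\cap C=\emptyset$.
The first lemma says that the old subsets of a new set and those of its
complement are countably separated, in the sense familiar from the theory of
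gaps~\cite{To}.
The union of a linked family is used as in \cite[Lemma~2.5]{DH}.

\begin{lemma}[$\CH$]\label{separation}
Let $D$ be an old countable set and let $S$ be a subset of~$D$ in an extension
by~$\Qoset$.
Then there is a countable family~$\calC$ of old subsets of~$D$ such that
whenever $a\subseteq S$ and $b\subseteq D\setminus S$ are old some member
of~$\calC$ separates $a$ from~$b$.
\end{lemma}

\begin{proof}
In the ground model list $\pow(D)$ as $\{E_\xi:\xi<\omega_1\}$ and assume
that $p$ forces that no family $\{E_\xi:\xi<\alpha\}$ with $\alpha<\omega_1$
is as required.
For each~$\alpha$ choose $p_\alpha\le p$ and sets $a_\alpha$ and~$b_\alpha$
such that $p_\alpha$ forces $a_\alpha\subseteq\dot S$ and
$b_\alpha\subseteq D\setminus\dot S$, while no $E_\xi$ with $\xi<\alpha$
separates $a_\alpha$ from~$b_\alpha$.
Let $I$ be uncountable with $\{p_\alpha:\alpha\in I\}$ linked.
Then $a_\alpha\cap b_\beta=\emptyset$ for all $\alpha,\beta\in I$, so
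$\bigcup_{\alpha\in I}a_\alpha$ separates $a_\beta$ from~$b_\beta$ for
every~$\beta\in I$.
This union is equal to some~$E_\xi$, and any $\beta\in I$ above~$\xi$ gives a
contradiction.
\end{proof}

The second lemma is a version of the preservation theorem of~\cite{JK}.
In~\cite{DH} that theorem is quoted; for property~K the proof is short enough
to include.

\begin{lemma}\label{lindelof}
Let $Y$ be a compact space of cardinality at most~$\aleph_1$.
Then in any extension by~$\Qoset$ the old open sets generate a Lindel\"of
topology on~$Y$.
\end{lemma}

\begin{proof}
If not then, as $|Y|\le\aleph_1$, some~$p$ forces that
$\langle\dot O_\gamma:\gamma<\omega_1\rangle$ is a cover of~$Y$ by old open
sets with no countable subcover.
For each~$\alpha$ choose $p_\alpha\le p$ and $y_\alpha\in Y$ with
$p_\alpha\forces y_\alpha\notin\bigcup_{\gamma<\alpha}\dot O_\gamma$.
Every point of~$Y$ is in an open set that some extension of~$p_\alpha$ forces
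to be a specific~$\dot O_\gamma$.
By compactness we get a finite cover $\{U_{\alpha,i}:i<n_\alpha\}$ of~$Y$,
conditions $q_{\alpha,i}\le p_\alpha$ and ordinals $\gamma(\alpha,i)$ such that
$q_{\alpha,i}\forces U_{\alpha,i}=\dot O_{\gamma(\alpha,i)}$.

Take an uncountable set~$I$ on which $n_\alpha$ has a constant value~$n$, and
shrink it $n$~times to make each set $\{q_{\alpha,i}:\alpha\in I\}$ linked.
Fix $\alpha\in I$, then $\beta\in I$ above all~$\gamma(\alpha,i)$, and then
$i$ with $y_\beta\in U_{\alpha,i}$.
A common extension of $q_{\alpha,i}$ and~$q_{\beta,i}$ forces
$y_\beta\in\dot O_{\gamma(\alpha,i)}$.
This is impossible because it extends~$p_\beta$.
\end{proof}

\section{Forcing extensions}

Throughout this section the ground model~$V$ satisfies~$\CH$.
Posets have a largest element.

\subsection{The posets}

Let $\Qoset$ be a complete suborder of~$\Poset$ and let $G$ be generic
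on~$\Poset$.
Then $V[G]$ is a generic extension of $V[G\cap\Qoset]$ by the
\emph{quotient}, the set of conditions of~$\Poset$ compatible with every
member of $G\cap\Qoset$; see \cite[Chapter~VII, Exercises D3--5]{Ku}.

\begin{definition}[\cite{DH}]
A poset~$\Poset$ is \emph{$\omega_1$-finally property~K} if every complete
suborder of~$\Poset$ of cardinality at most~$\aleph_1$ forces that the
corresponding quotient has property~K.
\end{definition}

The trivial suborder shows that such a poset has property~K itself, and hence
is ccc.

\subsection{The intermediate model}\label{model}

Let $\Poset$ be $\omega_1$-finally property~K and let $G$ be generic
on~$\Poset$.
In~$V$ take an elementary sequence $\omegaoneseq{M}$ in some~$H(\theta)$ with
$\Poset\in M_0$, and put
$$
M=\bigcup_{\alpha<\omega_1}M_\alpha,\qquad N=M[G],\qquad W=V[G\cap M].
$$
The sets $M_\alpha[G]$ and~$N$ are elementary substructures of the
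$H(\theta)$ of~$V[G]$, whose members are the values of the names in the
$H(\theta)$ of~$V$; see \cite[Theorem~III.2.11]{Sh}.
The following facts are routine.

\begin{lemma}\label{facts}
\leavevmode
\begin{enumerate}
\item $W$ satisfies~$\CH$, and $V[G]$ is an extension of~$W$ by a poset that
      has property~K in~$W$.
\item $M$ and $N$ contain the same ordinals, and $R\cap M\in W$ for every
      $R\in N$.
\item If $c\in W$ is a countable subset of~$M$ then $c\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~$V$ every countable subset of~$M$ belongs to~$M$: it is an element of
some~$\pow(M_\alpha)$, which is a member of~$M$ of size~$\aleph_1$, and
$\omega_1\subseteq M$.
A maximal antichain of $\Poset\cap M$ is an antichain in~$\Poset$, hence
countable, hence in~$M$, and hence maximal in~$\Poset$ by elementarity.
So $\Poset\cap M$ is a complete ccc suborder of size at most~$\aleph_1$, which
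gives~(1).

Maximal antichains that belong to~$M$ are subsets of~$M$.
Thus, if a name in~$M$ evaluates to an ordinal then a condition in~$M$ decides
this value, which is therefore in~$M$.
Likewise, if $\dot R\in M$ is a name for~$R$ then
$R\cap M=\{s\in M:(\exists p\in G\cap M)(p\forces\check s\in\dot R)\}$.
This gives~(2).

Finally, by the ccc a set~$c$ as in~(3) is contained in a countable subset
of~$M$ that is in~$V$.
It then has a nice $(\Poset\cap M)$-name that is a countable subset, and so a
member, of~$M$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[$\CH$]\label{main}
If\/ $\Poset$ is $\omega_1$-finally property~K and $G$ is generic on~$\Poset$
then, in~$V[G]$, all compact $\omega_1$-free spaces are first-countable and
L-reflecting.
\end{theorem}

We work in~$V[G]$.
Let $X$ be compact and $\omega_1$-free, let $\theta$ be regular and so large
that $\Poset$ and $\pow(X)$ are in~$H(\theta)$, and let $N_0\prec H(\theta)$
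be countable with $X\in N_0$.
Take $\omegaoneseq{M}$ as in Subsection~\ref{model}, with a name for~$N_0$
in~$M_0$, and put $N_\alpha=M_\alpha[G]$ for $\alpha>0$.
Since $N_0$ and~$G$ belong to~$M_0[G]$ the sequence $\omegaoneseq{N}$ is
elementary; its union is~$N$.
We must show that $X$ is first-countable and that $Y=X\cap N$ is Lindel\"of.

Using a bijection in~$N_0$ we assume that the underlying set of~$X$ is an
ordinal; then $Y=X\cap M$ by Lemma~\ref{facts}(2).
Put $D_\delta=X\cap N_\delta$ for $\delta<\omega_1$.
By Theorem~\ref{tight} we have
\begin{equation}\label{layers}
\cl Y=\bigcup_{\delta<\omega_1}\cl D_\delta.
\end{equation}
By Lemma~\ref{facts}, (2) and~(3), the models $W$ and~$N$ contain the same
subsets of~$D_\delta$.
For $\alpha>\delta$ we let $\calA_{\delta,\alpha}$ be the countable Boolean
algebra $\pow(D_\delta)\cap N_\alpha$; it is a member of~$N$.

The next proposition is the heart of the proof.

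\begin{proposition}\label{key}
Fix $\delta<\omega_1$.
For $\delta<\alpha<\omega_1$ let $\calU_\alpha\in N$ be an ultrafilter
of~$\calA_{\delta,\alpha}$ and put $F_\alpha=\adh\calU_\alpha$.
If $z\in\cl(F_\alpha\cap N)$ for all these~$\alpha$ then $z\in N$ and
$F_\alpha=\{z\}$ for some~$\alpha$.
\end{proposition}

\begin{proof}
Let $U$ be an open neighbourhood of~$z$.
Apply Lemma~\ref{separation}, over~$W$, to the subset $U\cap D_\delta$
of~$D_\delta$.
The resulting family~$\calC$ is a countable subset of~$N$, so
$\calC\subseteq\calA_{\delta,\alpha}$ for all sufficiently large~$\alpha$.
We claim that $F_\alpha\cap N\subseteq\cl U$ for such~$\alpha$.

If not then $F_\alpha\cap N$ has a point in $X\setminus\cl U$; it also has one
in~$U$.
At each of these points Lemma~\ref{net} provides a countable family of
$\calU_\alpha$-positive sets, which by elementarity we take to be a member,
and hence a subset, of~$N$.
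Thus $N$ contains positive sets $a\subseteq U$ and
$b\subseteq X\setminus\cl U$.
After intersecting them with~$D_\delta$ they are still positive and they
belong to~$W$, so some $C\in\calC$ separates $a$ from~$b$.
But then neither $C$ nor $D_\delta\setminus C$ is in~$\calU_\alpha$, which
proves the claim.

By regularity and Lemma~\ref{shrink} there is an~$\alpha$ with
$F_\alpha\cap N\subseteq\{z\}$.
This set is not empty, so $z\in N$, and $F_\alpha=\{z\}$ by elementarity.
\end{proof}

We first apply this with $z$ given in advance.

\begin{proposition}\label{first}
The space $X$ is first-countable.
\end{proposition}

\begin{proof}
By compactness and elementarity it suffices to show that $\{z\}$ is a
$G_\delta$-set whenever $z\in X\cap N_0$.
Let $Z_\alpha$ be the intersection of the open neighbourhoods of~$z$ that
belong to~$N_\alpha$.
The~$Z_\alpha$ are decreasing $G_\delta$-sets, they belong to~$N$, and by
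regularity they are closed.

We claim that for every~$\delta$ there is an~$\alpha$ with
$Z_\alpha\cap\cl D_\delta\subseteq\{z\}$.
If this fails for~$\delta$ then for each $\alpha>\delta$ there are a point
$y_\alpha\neq z$ in $Z_\alpha\cap\cl D_\delta$ and an ultrafilter
$\calU_\alpha$ of~$\calA_{\delta,\alpha}$ with $y_\alpha\in\adh\calU_\alpha$,
for example the trace of an ultrafilter on~$D_\delta$ that converges
to~$y_\alpha$.
By elementarity we take both in~$N$.
If $A\in\calU_\alpha$ then $X\setminus\cl A$ is an open set in~$N_\alpha$ that
does not contain~$y_\alpha$, so it does not contain~$z$ either.
Hence every $\adh\calU_\alpha$ contains both $z$ and~$y_\alpha$, contrary to
Proposition~\ref{key}.

By the claim and~\eqref{layers} the compact sets $Z_\alpha\cap\cl Y$ decrease
to~$\{z\}$, so each neighbourhood of~$z$ contains all but countably many of
them.
Lemma~\ref{shrink} gives an~$\alpha$ with $Z_\alpha\cap N=\{z\}$, and then
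$Z_\alpha=\{z\}$ by elementarity.
\end{proof}

In the second application the ultrafilters are given in advance.
Let $\langle O_\eta:\eta<\lambda\rangle\in N_0$ enumerate the topology of~$X$.
By Lemma~\ref{facts}(2) the restrictions to~$M$ of the relations
$\{\orpr x\eta:x\in O_\eta\}$ and
$\{\orpr\zeta\eta:\cl O_\zeta\subseteq O_\eta\}$ belong to~$W$.
In particular $W$ contains the family $\{O_\eta\cap Y:\eta\in\lambda\cap M\}$,
which is a base for a topology~$\tau$ on~$Y$ in~$W$.

\begin{proposition}\label{compact}
In $W$ the space $\orpr Y\tau$ is compact.
\end{proposition}

\begin{proof}
Assume $J\in W$ is a subset of $\lambda\cap M$ such that
$\{O_\eta:\eta\in J\}$ covers~$Y$ but no finite subfamily does.
The set~$J'$ of those $\zeta\in\lambda\cap M$ for which
$\cl O_\zeta\subseteq O_\eta$ for some $\eta\in J$ belongs to~$W$, and
$\{O_\zeta:\zeta\in J'\}$ covers~$Y$ by regularity and elementarity.

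As $\cl Y$ is compact it has a point outside $\bigcup_{\eta\in J}O_\eta$, and
by~\eqref{layers} this point is in some~$\cl D_\delta$.
It follows that no finitely many~$O_\zeta$ with $\zeta\in J'$
cover~$D_\delta$.
So in~$W$ there is an ultrafilter~$\calU$ on~$D_\delta$ that contains
$D_\delta\setminus O_\zeta$ for all $\zeta\in J'$.

For $\alpha>\delta$ let $\calU_\alpha=\calU\cap\calA_{\delta,\alpha}$; this
ultrafilter belongs to~$N$.
Indeed, take an enumeration $\langle A_n:n<\omega\rangle\in N$
of~$\calA_{\delta,\alpha}$.
By Lemma~\ref{facts}(2) the set $\{\orpr nx:x\in A_n\}$ is in~$W$, so
$\{n:A_n\in\calU\}$ is in~$W$, and then in~$N$ by Lemma~\ref{facts}(3).

The sets $F_\alpha=\adh\calU_\alpha$ are decreasing and non-empty, and by
elementarity they meet~$N$.
Take $z\in\bigcap_{\alpha>\delta}\cl(F_\alpha\cap N)$.
By Proposition~\ref{key} we have $z\in Y$, so $z\in O_\zeta$ for some
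$\zeta\in J'$.
But $D_\delta\setminus O_\zeta$ belongs to some~$\calU_\alpha$, and then
$O_\zeta$ is disjoint from~$F_\alpha$, a contradiction.
\end{proof}

\subsection*{The end of the proof}

By Proposition~\ref{first} and elementarity every point of~$Y$ has a countable
local base in~$X$ that is a member, and hence a subset, of~$N$.
Therefore $\tau$ generates the subspace topology of~$Y$ in~$V[G]$.
In~$W$ the space $\orpr Y\tau$ is compact and of cardinality at
most~$\aleph_1$, so Lemma~\ref{lindelof}, applied over~$W$, shows that $Y$ is
Lindel\"of.
Since $N_0$ was arbitrary, $X$ is L-reflecting.\qed

\section{Remarks}

\subsection*{Where property K is used}

The quotient enters the proof only through Lemmas \ref{separation}
and~\ref{lindelof}.
The first of these suffices for Propositions \ref{first} and~\ref{compact};
the second is needed only to pass from compactness in~$W$ to the Lindel\"of
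property in~$V[G]$.
It is not enough to assume that all finite powers of~$\Poset$ are ccc, as is
shown by an example of Koszmider that is discussed in \cite[Section~3]{DH}.

\subsection*{Small diagonals}

A compact space with a small diagonal is $\omega_1$-free, and by
\cite[Theorem~1.2]{DH} it is metrizable if it is first-countable and
L-reflecting.
So Theorem~\ref{main} implies, just as in~\cite{DH}, that in these extensions
compact spaces with a small diagonal are metrizable.

\end{document}
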